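\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\Av}{\mathbf{A}}
\newcommand{\Sv}{\mathbf{S}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dH}{\dot{H}}
\newcommand{\QF}{Q^{(F)}}
\newcommand{\HF}{H^{(F)}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title[Rough perturbations of Aharonov--Bohm operators]{Anyonic and Aharonov--Bohm Schr\"odinger Operators with Rough Magnetic Perturbations}
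\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the self-adjoint realizations of the Aharonov--Bohm operator and of the two-anyon Hamiltonian perturbed by an arbitrary locally square-integrable vector potential. We describe their quadratic forms, their boundary conditions and the singularity of the wave functions, which need not be a pure power. For a completely arbitrary magnetic singularity at one point, we prove that the deficiency indices are at most three, and at most one for anyons. Both bounds are attained.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Identical particles in the plane may obey statistics intermediate between those of bosons and fermions \cite{LM,Wi}. In the magnetic gauge, the relative motion of two such \emph{anyons} is governed by the same differential expression as a charge near an Aharonov--Bohm flux. With an additional real vector potential $\Sv$, it reads
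\begin{equation}\label{eq:H}
H_{\alpha,S}=(-i\nabla+\Av_\alpha+\Sv)^2,\qquad \Av_\alpha(\xv)=\alpha\,\frac{\xv^\perp}{|\xv|^2},\qquad \alpha\in(0,1),
\end{equation}
where $(x,y)^\perp=(-y,x)$. The Hilbert space is $L^2(\R^2)$ for the charge, and the subspace $L^2_\even(\R^2)$ of even functions for the anyons. The operator commutes with the exchange $\xv\mapsto-\xv$ when $\Sv$ is \emph{odd}, i.e.\ $\Sv(-\xv)=-\Sv(\xv)$. We assume this whenever we speak of anyons.

For $\Sv=0$ the deficiency indices are $(2,2)$ and all self-adjoint realizations are known \cite{AT,DS}. The anyonic ones form a one-parameter family, whose quadratic forms are given in \cite{CO}. Uniform fields are treated in \cite{ESV}, and regular fields on surfaces in \cite{Mi}. Correggi and Fermi \cite{CF1} considered general divergence-free $\Sv\in L^\infty_\loc(\R^2)$. They built a one-parameter family of closed forms when $\Sv$ is continuous at the origin, with H\"older exponent larger than $2\alpha-1$ if $\alpha\ge1/2$, or has one specific kind of discontinuity there. They showed that the family is complete for anyons if $\Sv$ is also bounded, and left the problem open for general $\Sv\in L^\infty_\loc$. Fermi \cite{Fe} then constructed a four-parameter family in $L^2(\R^2)$ for $\Sv$ Lipschitz at the origin, again complete for bounded $\Sv$; see \cite{CF2} for several fluxes. Finally, the decoupling theorem of \cite{CF3}, combined with \cite{LS}, gives the indices $(2,2)$ when $\Sv$ and $\nabla\cdot\Sv$ are locally bounded.

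We remove all these hypotheses, and prove the following.
\begin{itemize}
\item For every $\Sv\in L^2_\loc(\R^2)$, with no condition on continuity, gauge or growth, we classify all realizations by forms and by boundary conditions, and we find the behavior of the wave functions at the origin (\S\ref{sec:L2}). This is the largest class for which the form of $(-i\nabla+\Sv)^2$ is finite on $C_c^\infty(\R^2)$.
\item For a subclass containing $L^\infty_\loc(\R^2)$, all the forms can be written with Bessel functions alone (\S\ref{sec:explicit}). This solves the problem left open in \cite{CF1}.
\item With no restriction at all on the singularity at the origin, the deficiency indices are at most $3$, and at most $1$ for anyons. The value $3$ does occur (\S\ref{sec:any}).
\end{itemize}

The construction of the forms is a variant of the Birman--Kre\u{\i}n--Vishik theory (see \cite{AS}), with the cut-off ansatz of \cite{CF1,Fe}. The weighted spaces on a cylinder go back to Kondrat'ev \cite{Ko}. Our asymptotic formula is modelled on the Hartman--Wintner theorem for ordinary differential equations \cite{HW}; see \cite{KM} for operator-valued versions. The upper bound $3$ adapts the determinant argument of Li and Wang \cite{LW} for harmonic functions of polynomial growth. For the local behavior of \emph{finite-energy} solutions near magnetic singularities we refer to \cite{FFT,SV}.

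\subsection{The Friedrichs extension and the minimal operator}\label{sec:F}

Let $\Omega=\R^2\setminus\{0\}$, let $B_r$ be the disc of radius $r$ centered at $0$, and let $(r,\theta)$, $\theta\in\T=\R/2\pi\Z$, be polar coordinates. Inner products are antilinear in the first entry. For any $\Av\in L^2_\loc(\Omega;\R^2)$ set
\[
D=-i\nabla+\Av,\qquad H=D\cdot D,\qquad \cH=\{\psi\in L^2_\loc(\Omega)\,:\,D\psi\in L^2_\loc(\Omega)\}.
\]
For $\psi\in\cH$, the equation $H\psi=f$ means that $\ip{D\phi}{D\psi}=\ip{\phi}{f}$ for all $\phi\in C_c^\infty(\Omega)$. Let $\QF$ be the closure of the form $\|D\phi\|^2$ on $C_c^\infty(\Omega)$, and let $\HF$ be the associated operator. For rough $\Av$, $H$ need not map $C_c^\infty(\Omega)$ into $L^2$. We therefore define the minimal operator $\dH$ as the closure of $H$ on
\[
\mathcal C=\{\psi\in\cH\,:\,\operatorname{supp}\psi\text{ is a compact subset of }\Omega,\ H\psi\in L^2(\R^2)\}.
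\]

\begin{proposition}[Minimal and maximal operators]\label{prop:min}
Let $\Av\in L^2_\loc(\Omega;\R^2)$.
\begin{enumerate}[i)]
\item $\dH$ is densely defined and non-negative, with Friedrichs extension $\HF$. Its adjoint acts as $H$ on $\dom\dH^*=\{\psi\in L^2(\R^2)\cap\cH:H\psi\in L^2(\R^2)\}$.
\item If $\psi\in\dom\dH^*$, then $D\psi\in L^2(\R^2\setminus B_r)$ for all $r>0$. If moreover $\psi$ vanishes near $0$, then $\psi\in\dom\dH$.
\item If $\Av\in L^4_\loc(\Omega)$ and $\nabla\cdot\Av\in L^2_\loc(\Omega)$, then $\dH$ is the closure of $H$ on $C_c^\infty(\Omega)$.
\end{enumerate}
\end{proposition}

By iii), our definition agrees with the one used in the works quoted above. The two deficiency indices of $\dH$ are equal to
\begin{equation}\label{eq:n}
n=\dim\ker(\dH^*+1)=\dim\big(\dom\dH^*/\dom\HF\big),
\end{equation}
and $\dom\HF=\dom\dH^*\cap\dom\QF$. If $\Av$ is odd, then $n=n_\even+n_{\mathrm{odd}}$ according to parity.

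We call $w\in L^2(\R^2)\cap\cH$ \emph{admissible} if the functional $\ell_w(\phi)=\ip{D\phi}{Dw}$, $\phi\in C_c^\infty(\Omega)$, extends continuously to $\dom\QF$. We write $q\cdot w=\sum_kq_kw_k$.

\begin{proposition}[Forms of the extensions]\label{prop:forms}
Assume $n<\infty$. Then $\dom\QF$ has codimension $n$ in the space of admissible functions. Let $w_1,\dots,w_n$ be a basis of this space modulo $\dom\QF$. For each subspace $V\subset\C^n$ and each Hermitian operator $\beta$ on $V$, the form
\begin{equation}\label{eq:abstract}
Q[\phi+q\cdot w]=\QF[\phi]+2\Re\ell_{q\cdot w}(\phi)+\ip{q}{\beta q},\qquad \phi\in\dom\QF,\ q\in V,
\end{equation}
is closed and bounded from below. The associated operators are precisely the self-adjoint extensions of $\dH$, each obtained once. If $\Av$ is odd, the same holds in $L^2_\even(\R^2)$, with even functions and with $n_\even$ in place of $n$.
\end{proposition}

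\subsection{Schr\"odinger operators for square-integrable $\Sv$}\label{sec:L2}

Let now $\Av=\Av_\alpha+\Sv$. We put $\kappa_k=|k+\alpha|$ for $k\in\{0,-1\}$, and measure $\Sv$ by the scale-invariant quantity
\[
m(r)=\|\Sv\|_{L^2(B_{2r}\setminus B_r)}.
\]

\begin{theorem}[Self-adjoint extensions]\label{thm:main}
For every $\alpha\in(0,1)$ there is $\varepsilon_\alpha>0$ with the following property. Let $\Sv\in L^2_\loc(\Omega;\R^2)$ satisfy
\begin{equation}\label{eq:hyp}
\limsup_{r\to0}m(r)<\varepsilon_\alpha,
\end{equation}
as every $\Sv\in L^2_\loc(\R^2;\R^2)$ does. Then $n=2$. Moreover, there are $r_0>0$ and solutions $u_k,v_k$, $k\in\{0,-1\}$, of $Hu=0$ in $B_{r_0}\setminus\{0\}$ such that the following holds for any real radial $\chi\in C_c^\infty(B_{r_0})$ equal to $1$ near $0$.
\begin{enumerate}[i)]
\item The elements of $\dom\dH^*$ are the functions
\begin{equation}\label{eq:dec}
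\psi=\psi_0+\chi\,(q\cdot u+p\cdot v),\qquad \psi_0\in\dom\dH,\quad q,p\in\C^2,
\end{equation}
and this decomposition is unique. One has $\|\psi_0(r,\cdot)\|_{L^2(\T)}=o(r)$ as $r\to0$, and $\psi\in\dom\HF$ if and only if $q=0$. Furthermore,
\begin{equation}\label{eq:green}
\ip{\psi}{H\psi'}-\ip{H\psi}{\psi'}=\ip{q}{p'}-\ip{p}{q'}.
\end{equation}
\item For each subspace $V\subset\C^2$ and each Hermitian $\beta$ on $V$, the form
\begin{equation}\label{eq:Q}
Q^{(V,\beta)}[\phi+\chi\,q\cdot u]=\QF[\phi]+2\Re\ip{\phi}{H(\chi\,q\cdot u)}+\ip{\chi\,q\cdot u}{H(\chi\,q\cdot u)}+\ip{q}{\beta q},
\end{equation}
with $\phi\in\dom\QF$ and $q\in V$, is closed, bounded from below and independent of $\chi$.
\item The associated operator is the restriction of $\dH^*$ to the functions \eqref{eq:dec} with
\[
q\in V,\qquad P_V\,p=\beta q,
\]
where $P_V$ is the orthogonal projection onto $V$. Every self-adjoint extension of $\dH$ arises from exactly one pair $(V,\beta)$.
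\item If $\Sv$ is odd, then $u_0,v_0$ are even, $u_{-1},v_{-1}$ are odd, and $n_\even=1$. The anyonic realizations are the Friedrichs one and those defined by $p_0=\beta q_0$, $\beta\in\R$.
\end{enumerate}
\end{theorem}

The solutions $u_k,v_k$ are obtained from a convergent Neumann series. Their leading behavior is explicit. Let $\langle f\rangle(r)$ denote the mean of $f$ over the circle of radius $r$, and set
\[
h_\perp(r)=\int_r^1\langle\Sv\cdot\hat\xv^\perp\rangle(\rho)\,d\rho,\qquad h_\parallel(r)=\int_r^1\langle\Sv\cdot\hat\xv\rangle(\rho)\,d\rho,\qquad\hat\xv=\xv/|\xv|.
\]

\begin{theorem}[Behavior at the origin]\label{thm:asy}
Let $\Sv\in L^2_\loc(\R^2;\R^2)$. Assume that $\alpha\ne1/2$, or that $\Sv$ is odd, or that $\sum_{j\ge0}m(2^{-j})<\infty$. Then the solutions in Theorem \ref{thm:main} can be chosen so that, as $r\to0$,
\begin{equation}\label{eq:asy}
\begin{aligned}
u_k&=(4\pi\kappa_k)^{-1/2}\,r^{-\kappa_k}\,e^{ih_\parallel(r)+(-1)^kh_\perp(r)}\big(e^{ik\theta}+o(1)\big),\\
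v_k&=(4\pi\kappa_k)^{-1/2}\,r^{\kappa_k}\,e^{ih_\parallel(r)-(-1)^kh_\perp(r)}\big(e^{ik\theta}+o(1)\big),
\end{aligned}
\end{equation}
with remainders measured in $L^2(\T)$.
\end{theorem}

\begin{remark}[Anyonic boundary condition]
Since $h_\perp(r)=o(\log(1/r))$, for every $\alpha$ and every odd $\Sv\in L^2_\loc(\R^2)$ the coefficients in the condition $p_0=\beta q_0$ are
\[
q_0=\sqrt{4\pi\alpha}\,\lim_{r\to0}r^{\alpha}e^{-ih_\parallel-h_\perp}\langle\psi\rangle,\qquad
p_0=\sqrt{4\pi\alpha}\,\lim_{r\to0}r^{-\alpha}e^{-ih_\parallel+h_\perp}\langle\psi-q_0u_0\rangle.
\]
\end{remark}

\begin{remark}[Power laws and logarithms]
If $\sum_j m(2^{-j})<\infty$, for instance if $\Sv\in L^p_\loc(\R^2)$ with $p>2$, then $h_\perp$ and $h_\parallel$ converge as $r\to0$, and \eqref{eq:asy} reduces to the usual powers. This fails in $L^2_\loc$. If $\Sv=\xv^\perp/(|\xv|^2\log(1/|\xv|))$ near $0$, then $u_0$ behaves like $r^{-\alpha}\log(1/r)$.
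\end{remark}

\begin{remark}[Half-integer flux]\label{rem:half}
The restriction at $\alpha=1/2$ cannot be dropped. If, near $0$, $\Sv=2\cos\theta\;\xv/(|\xv|^2\log(1/|\xv|))$, then the two angular modes keep rotating into each other, and no solution behaves like $u_0$ in \eqref{eq:asy}. This is proved at the end of \S\ref{sec:asyproof}.
\end{remark}

\subsection{Explicit quadratic forms}\label{sec:explicit}

Under a mild extra assumption the solutions $u_k$ are not needed. Fix $\lambda>0$ and a real radial $\chi\in C_c^\infty(\R^2)$ equal to $1$ near $0$. As in \cite{CF1,Fe}, consider the unperturbed defect functions with a cut-off,
\[
w_k=\chi\,\lambda^{\kappa_k}K_{\kappa_k}(\lambda r)\,e^{ik\theta},\qquad k\in\{0,-1\},
\]
where $K_\nu$ is the modified Bessel function.

\begin{theorem}[Explicit forms]\label{thm:explicit}
Let $\alpha\in(0,1)$ and $\Sv\in L^2_\loc(\R^2;\R^2)$. Assume that $|\xv|^{-\kappa_k}\Sv\in L^2(B_1)$ for $k=0,-1$. Then the forms of the self-adjoint extensions of $\dH$ are exactly
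\begin{multline}\label{eq:Qexp}
Q[\phi+q\cdot w]=\QF[\phi]+\ip{q}{\beta q}\\
+2\Re\sum_kq_k\Big(\ip{D\phi}{\Sv w_k}+\ip{\phi}{\Sv\cdot(-i\nabla+\Av_\alpha)w_k+H_{\alpha,0}w_k}\Big),
\end{multline}
where $\phi\in\dom\QF$, $q\in V\subset\C^2$, and $\beta$ is Hermitian on $V$. All of them are closed and bounded from below. For odd $\Sv$, the anyonic realizations are obtained in the same way from $w_0$ alone, and only the assumption for $k=0$ is needed.
\end{theorem}

\begin{remark}[Comparison with \cite{CF1}]
The assumption holds for $\Sv\in L^p_\loc(\R^2)$ with $p>2/\min\{\alpha,1-\alpha\}$, hence for all $\Sv\in L^\infty_\loc(\R^2)$. The forms of \cite[\S1.2]{CF1} are those in \eqref{eq:Qexp} with $V=\C\times\{0\}$, restricted to even functions, up to a shift of $\beta$. The H\"older condition of \cite{CF1} ensures the convergence of $\int\Sv\cdot\Av_\alpha|w_0|^2$, which is part of that shift. This term multiplies $|q|^2$ only, so its divergence is no obstruction. In exchange, the label $\beta$ in \eqref{eq:Qexp} depends on $\lambda$ and $\chi$, and our lower bounds are not quantitative.
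\end{remark}

\subsection{Schr\"odinger operators for arbitrary singularities}\label{sec:any}

We finally drop every assumption at the origin. Since $\Sv$ may now cancel $\Av_\alpha$, we state the result for the total potential.

\begin{theorem}[Optimal bound on the deficiency indices]\label{thm:any}
\mbox{}
\begin{enumerate}[i)]
\item For every $\Av\in L^2_\loc(\Omega;\R^2)$ one has $n\le3$. If $\Av$ is odd, then $n_\even\le1$ and $n_{\mathrm{odd}}\le1$.
\item For all sufficiently small $\varepsilon>0$, the potential
\begin{equation}\label{eq:ex}
\Av(\xv)=\big(\varepsilon\cos\theta+\varepsilon^2\sin2\theta\big)\,\frac{\xv}{|\xv|^2}
\end{equation}
has $n=3$.
\end{enumerate}
\end{theorem}

Thus Proposition \ref{prop:forms} applies to every $\Av$, and no magnetic field gives two anyons more than a one-parameter family of realizations. On the other hand, the field \eqref{eq:ex} supports a nine-parameter family of point interactions.

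\begin{remark}[Role of \eqref{eq:hyp}]
All the values $n=0,1,2,3$ occur. Separation of variables and \cite[Thms.\ X.8 and X.10]{RS} give $n=0$ for $\Av=\log|\xv|\;\xv^\perp/|\xv|^2$, and $n=1$, $n_\even=0$ for $\Av=\xv^\perp/|\xv|^2$. By the latter example and \eqref{eq:ex}, a perturbation with $|\Sv|\le C/|\xv|$ can lower or raise the index $2$. So \eqref{eq:hyp} cannot be replaced by the boundedness of $m$. We do not determine the best value of $\varepsilon_\alpha$.
\end{remark}

\section{Proofs}

We use two facts on potentials in $L^2_\loc(\R^2)$ \cite[Thms.\ 7.21 and 7.22]{LL}: the diamagnetic inequality $|\nabla|\psi||\le|D\psi|$, and the density of $C_c^\infty(\R^2)$ in $\{\psi\in L^2:D\psi\in L^2\}$. After localization, the second shows that elements of $\cH$ with compact support in $\Omega$ lie in $\dom\QF$ and may be used as test functions. For smooth real $\eta$,
\begin{equation}\label{eq:comm}
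H(\eta\psi)=\eta H\psi-2i\nabla\eta\cdot D\psi-(\Delta\eta)\psi.
\end{equation}
If $H\psi=f+D\cdot F$ and $\eta$ is real and Lipschitz with compact support in $\Omega$, testing with $\eta^2\psi$ gives the Caccioppoli inequality
\begin{equation}\label{eq:cacc}
\|\eta D\psi\|^2\le C\Big(\|\psi\nabla\eta\|^2+\|\eta F\|^2+\int\eta^2|f\psi|\Big).
\end{equation}

\subsection{The minimal operator and its extensions}

\begin{proof}[Proof of Proposition \ref{prop:min}]
i) We have $\mathcal C\subset\dom\HF$, and $\eta\dom\HF\subset\mathcal C$ for $\eta\in C_c^\infty(\Omega)$ by \eqref{eq:comm}. Approximate $\phi\in C_c^\infty(\Omega)$ in the form norm by elements of $\dom\HF$, and multiply them by a cut-off equal to $1$ on $\operatorname{supp}\phi$. This shows that $\phi$ is a form limit of elements of $\mathcal C$ supported in a fixed compact subset of $\Omega$. The first sentence follows.

If $\psi\in L^2\cap\cH$ and $H\psi\in L^2$, then $\ip{H\phi}{\psi}=\ip{D\phi}{D\psi}=\ip{\phi}{H\psi}$ for $\phi\in\mathcal C$, so $\psi\in\dom\dH^*$. Conversely, let $\psi\in\dom\dH^*$ and let $\eta\in C_c^\infty(\Omega)$ be real. For $\phi\in\dom\HF$,
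\[
\ip{\eta\psi}{(\HF+1)\phi}=\ip{(\dH^*+1)\psi}{\eta\phi}+\ip{\psi}{2i\nabla\eta\cdot D\phi+(\Delta\eta)\phi}.
\]
The right side is bounded by $C\|(\HF+1)^{1/2}\phi\|$, so $\eta\psi\in\dom\QF$. Hence $\psi\in\cH$. The identity $\ip{D\phi}{D\psi}=\ip{\phi}{\dH^*\psi}$ holds on $\mathcal C$, and thus on $C_c^\infty(\Omega)$.

ii) Use \eqref{eq:cacc} with cut-offs whose outer radius tends to infinity. Then \eqref{eq:comm} shows that $\eta(\cdot/R)\psi\to\psi$ in the graph norm, if $\eta\in C_c^\infty(\R^2)$ equals $1$ near $0$.

iii) By \cite{LS}, $H$ is essentially self-adjoint on $C_c^\infty(\R^2)$ whenever $\Av\in L^4_\loc(\R^2)$ and $\nabla\cdot\Av\in L^2_\loc(\R^2)$. Given $\psi\in\mathcal C$, apply this to $\Av$ cut off smoothly outside a neighborhood of $\operatorname{supp}\psi$, and localize the approximants by \eqref{eq:comm}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:forms}]
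Elements of $\dom\QF$ and of $\dom\dH^*$ are admissible. If $w$ is admissible, the Riesz theorem gives $\phi_w\in\dom\QF$ with
\[
\QF(\phi,\phi_w)+\ip{\phi}{\phi_w}=\ell_w(\phi)+\ip{\phi}{w}\qquad\text{for all }\phi\in\dom\QF.
\]
Then $w-\phi_w\in\ker(\dH^*+1)$. So the admissible functions form the direct sum of $\dom\QF$ and $\ker(\dH^*+1)$.

Let $\psi=\phi+q\cdot w$. For each $\epsilon>0$ there is $C_\epsilon$ such that
\begin{equation}\label{eq:inf}
|q|^2\le\epsilon\,\QF[\phi]+C_\epsilon\|\psi\|^2.
\end{equation}
Otherwise there would be a sequence with $|q_j|=1$, $q_j\to q$, $\QF[\phi_j]\le1/\epsilon$ and $\psi_j\to0$. Then $\phi_j\to-q\cdot w$ in $L^2$ with bounded energy, so $q\cdot w\in\dom\QF$, which is impossible. The continuity of the $\ell_{w_k}$ gives $Q[\psi]\ge\frac12\QF[\phi]-C\|\psi\|^2-C|q|^2$. By \eqref{eq:inf}, for large $C'$ the quantity $Q[\psi]+C'\|\psi\|^2$ is equivalent to $\QF[\phi]+\|\phi\|^2+|q|^2$. Hence $Q$ is closed and bounded from below.

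For $\phi\in\dom\QF$ and $\psi\in\dom Q$ we have $Q(\phi,\psi)=\ell_\psi(\phi)$. Therefore the operator associated with $Q$ is a self-adjoint restriction of $\dH^*$, and so it extends $\dH$. Different pairs $(V,\beta)$ give different forms, hence different operators.

Conversely, let $H'$ be a self-adjoint extension. Let $V$ be the set of coefficients $q$ of the elements of $\dom H'$, and let $Q_0$ be the form \eqref{eq:abstract} with $\beta=0$. For $\psi'\in\dom H'$, the difference $\ip{\psi}{H'\psi'}-Q_0(\psi,\psi')$ vanishes when $\psi\in\dom\QF$. It is Hermitian on $\dom H'$, so there it equals $\ip{q}{\beta q'}$ for some Hermitian $\beta$ on $V$. With this $\beta$ we get $Q(\psi,\psi')=\ip{\psi}{H'\psi'}$ for all $\psi\in\dom H'+\dom\QF=\dom Q$. Thus $H'$ is contained in the operator associated with $Q$, and they coincide. The proof in $L^2_\even$ is the same.
\end{proof}

\subsection{Zero-energy solutions on the cylinder}\label{sec:cyl}

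Put $r=e^{-t}$, $Z=\R\times\T$ and $Z_j=[j,j+1]\times\T$ for $j\in\Z$. A potential $\Av$ has components $A_t=-\Av\cdot\xv$ and $A_\theta=\Av\cdot\xv^\perp$. Set
\[
\nabla_t=\partial_t+iA_t,\qquad D_\theta=-i\partial_\theta+A_\theta,\qquad\cD=(-i\nabla_t,D_\theta),\qquad L=\cD\cdot\cD.
\]
Then $|D\psi|^2d\xv=|\cD\psi|^2dt\,d\theta$, $d\xv=e^{-2t}dt\,d\theta$ and $H=e^{2t}L$. Odd potentials have $\pi$-periodic components. Inequality \eqref{eq:cacc} holds for $L$ as well. Let
\[
N_j(u)=\|u\|_{L^2(Z_j)}+\|\cD u\|_{L^2(Z_j)}.
\]
The Sobolev and trace inequalities for $|u|$ give, with a constant independent of the potential,
\begin{equation}\label{eq:sob}
\|u\|_{L^4(Z_j)}+\sup_{j\le t\le j+1}\|u(t,\cdot)\|_{L^2(\T)}\le CN_j(u).
\end{equation}

In this subsection $\cD=\cD_0+s$, where $\cD_0=(-i\partial_t,-i\partial_\theta+\alpha)$ and $s=(s_t,s_\theta)$ is real. We set
\[
L_0=\cD_0\cdot\cD_0,\qquad\sigma_j=\|s\|_{L^2(Z_j)},\qquad\sigma=\sup_j\sigma_j.
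\]
A solution is always understood to satisfy $u,\cD u\in L^2_\loc(Z)$. For such functions, $Lu=L_0u+Bu$ in the sense of distributions, where $Bu=\cD_0\cdot(su)+s\cdot\cD u$. By H\"older's inequality, \eqref{eq:sob} and the embeddings of $H^2(Z_j)$ in $W^{1,4}$ and $L^\infty$,
\begin{equation}\label{eq:B}
|\ip{\phi}{Bu}|\le C\sum_j\sigma_j\|\phi\|_{H^2(Z_j)}N_j(u).
\end{equation}

The numbers $\pm|k+\alpha|$, $k\in\Z$, are called \emph{roots} and are counted with multiplicity. For $\gamma_-\le\gamma_+$ let
\[
\omega=e^{\gamma_-t}+e^{\gamma_+t},\qquad X(\gamma_-,\gamma_+)=\omega L^2(Z).
\]

\begin{lemma}[Stability]\label{lem:stab}
Assume that $-1\le\gamma_-\le\gamma_+\le1$ and that $\gamma_\pm$ are not roots. Let $X=X(\gamma_-,\gamma_+)$, and let $\sigma$ be small enough, depending on $\alpha$ and $\gamma_\pm$. Then for each $g\in X$ the equation $Lu=g$ has a solution with $\|u\|_X\le C\|g\|_X$. The dimension of the space of solutions of $Lu=0$ in $X$ is the number of roots in $(\gamma_-,\gamma_+)$. If $s$ is $\pi$-periodic, the same holds for each parity, counting only the $k$ of that parity.
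\end{lemma}

\begin{proof}
Let $Y=\omega H^{-2}(Z)$. The operator $e^{-\gamma t}L_0e^{\gamma t}$ is the Fourier multiplier
\begin{equation}\label{eq:mult}
(\tau-i\gamma)^2+(k+\alpha)^2,\qquad\tau\in\R,\ k\in\Z.
\end{equation}
Its modulus is at least $c(1+\tau^2+k^2)$ if $\gamma$ is not a root. Inverting $L_0$ separately on the two terms of $\omega F=e^{\gamma_-t}F+e^{\gamma_+t}F$, we obtain a bounded right inverse $G$ of $L_0:X\to Y$. Expanding in $e^{ik\theta}$, we see that the kernel of $L_0$ in $X$ is spanned by the functions $e^{\gamma t+ik\theta}$ with $\gamma=\pm|k+\alpha|\in(\gamma_-,\gamma_+)$. In the same way, $L_0+4$ is injective on $X$.

Next we invert $L+4$. Let $\varrho=(\omega'/\omega,0)$, so that $|\varrho|\le1$. Conjugation by $\omega$ turns $L+4$ into the form
\[
\ip{(\cD+i\varrho)\phi}{(\cD-i\varrho)w}+4\ip{\phi}{w}
\]
on $\{w\in L^2(Z):\cD w\in L^2(Z)\}$. Its real part at $\phi=w$ is at least $\|\cD w\|^2+3\|w\|^2$. By the Lax--Milgram lemma, $(L+4)u=g\in X$ has a solution $u=Rg$ with $\|u\|_X+\|\cD u\|_X\le C\|g\|_X$, where $C$ does not depend on $s$. It is the only solution in $X$, because \eqref{eq:cacc} gives $\cD u\in X$ for any such solution. Now \eqref{eq:B} yields $\|BR\|_{X\to Y}\le C\sigma$.

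We claim that, for $u,g\in X$, $u$ solves $Lu=g$ if and only if
\begin{equation}\label{eq:equiv}
(L_0+4BR)u=g-BRg.
\end{equation}
Indeed, $w=R(4u+g)$ satisfies $(L_0+4)w+Bw=4u+g$, while \eqref{eq:equiv} reads $L_0u+Bw=g$. So \eqref{eq:equiv} is equivalent to $(L_0+4)(w-u)=0$, hence to $w=u$, hence to $Lu=g$.

Finally, $L_0+4BR=L_0(1+4GBR)$, and for small $\sigma$ the last factor is invertible on $X$ by a Neumann series. This proves both assertions. For $\pi$-periodic $s$, all these operators preserve parity.
\end{proof}

Let $8\delta$ be the smallest distance between two distinct points of the set formed by the roots and by $-1,0,1$. For a root $\gamma\in(-1,1)$, let $\cS_\gamma$ be the space of solutions of $Lu=0$ in $X(\gamma-\delta,\gamma+\delta)$. From now on $\sigma$ is so small, depending only on $\alpha$, that Lemma \ref{lem:stab} applies to the finitely many weights used below.

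\begin{lemma}[Solution spaces]\label{lem:spaces}
The dimension of $\cS_\gamma$ is the multiplicity of $\gamma$. The solutions of $Lu=0$ in $X(-1,1)$ form the four-dimensional direct sum of the $\cS_\gamma$. Moreover,
\begin{equation}\label{eq:hardy}
\|\phi\|_{L^2(Z)}\le C\|\cD\phi\|_{L^2(Z)}\qquad\text{for all }\phi\in C_c^\infty(Z).
\end{equation}
\end{lemma}

\begin{proof}
The dimensions are given by Lemma \ref{lem:stab}, since the roots in $(-1,1)$ are $\pm\alpha$ and $\pm(1-\alpha)$. Suppose that $\sum_\gamma u_\gamma=0$ with $u_\gamma\in\cS_\gamma$ not all zero, and take the largest $\gamma$ with $u_\gamma\neq0$. Then $e^{-(\gamma-\delta)t}u_\gamma$ is square integrable on $t<0$ by definition, and on $t>0$ because $u_\gamma$ is minus the sum of the other terms. So $u_\gamma\in X(\gamma-\delta,\gamma-\delta)$, which forces $u_\gamma=0$, a contradiction.

For \eqref{eq:hardy}, solve $Lu=\phi$ in $X(0,0)=L^2(Z)$. By \eqref{eq:cacc}, $\|\cD u\|\le C\|\phi\|$. Hence $\|\phi\|^2=\ip{\cD\phi}{\cD u}\le C\|\cD\phi\|\|\phi\|$.
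\end{proof}

By \eqref{eq:cacc}, every $u\in\cS_\gamma$ satisfies
\begin{equation}\label{eq:growth}
N_j(u)\le C_u\,e^{\gamma j+\delta|j|}.
\end{equation}
For two solutions $u,v$ of $Lu=0$, the Wronskian
\[
W(u,v)=\int_\T\big(\bar u\,\nabla_tv-\overline{\nabla_tu}\,v\big)\,d\theta
\]
is a.e.\ constant in $t$. To see this, test the two equations with $\eta(t)u$ and $\eta(t)v$ and subtract. Since $|W(u,v)|\le2N_j(u)N_j(v)$ for all $j$, \eqref{eq:growth} gives
\begin{equation}\label{eq:orth}
W(\cS_\gamma,\cS_{\gamma'})=0\qquad\text{unless }\gamma+\gamma'=0.
\end{equation}

\subsection{Classification of the extensions}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $s$ be given by the components of $\Sv$ for $t>T$, and by $0$ for $t\le T$. Each $Z_j$ is covered by two dyadic annuli. So \eqref{eq:hyp} makes $\sigma$ as small as required in \S\ref{sec:cyl}, if $\varepsilon_\alpha$ is small and $T$ is large. Put $r_0=e^{-T}$. Choose $u_k\in\cS_{\kappa_k}$ and $v_k\in\cS_{-\kappa_k}$ forming a basis of $\bigoplus_\gamma\cS_\gamma$. If $\Sv$ is odd, choose them with the parity of $k$. They solve $Hu=0$ in $B_{r_0}\setminus\{0\}$.

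i) By \eqref{eq:growth} and $\kappa_k+\delta<1$, the functions $\chi u_k$ and $\chi v_k$ lie in $\dom\dH^*$. Let
\[
\mathcal N=\{\psi\in\dom\dH^*:|\xv|^{-2}\psi\in L^2(B_1)\}.
\]
For $\psi\in\mathcal N$, both $e^t\psi$ and $e^tL\psi$ are square integrable on $t>T$. Thus $e^jN_j(\psi)\to0$ by \eqref{eq:cacc}, and $\|\psi(r,\cdot)\|_{L^2(\T)}=o(r)$ by \eqref{eq:sob}. Let $\eta$ be smooth, with $\eta=0$ on $t\le0$ and $\eta=1$ on $t\ge1$, and let $\eta_j=\eta(t-j)$. By \eqref{eq:comm},
\[
\|H(\eta_j\psi)\|\le\|\eta_jH\psi\|+Ce^jN_j(\psi)\to0.
\]
Since $(1-\eta_j)\psi\in\dom\dH$ by Proposition \ref{prop:min}, we conclude that $\mathcal N\subset\dom\dH$.

Now let $\psi\in\dom\dH^*$. Then $\chi\psi\in X(-1,1)$ and $g=L(\chi\psi)\in X(-1,-1)$. Solve $Lw=g$ in $X(-1,-1)$. The difference $\chi\psi-w$ is a solution of $Lu=0$ in $X(-1,1)$, so it equals some $q\cdot u+p\cdot v$. The function $\psi_0=\psi-\chi(q\cdot u+p\cdot v)$ coincides with $w$ near the origin, hence $\psi_0\in\mathcal N$. This gives \eqref{eq:dec}.

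By \eqref{eq:growth}, $(1-\eta_j)\chi v_k$ converges in the form norm. So $\chi v_k\in\dom\QF$, and thus $\chi v_k\in\dom\HF$. Next, \eqref{eq:hardy} applied to $\chi\phi$ shows that
\begin{equation}\label{eq:hardy2}
\||\xv|^{-1}\phi\|_{L^2(B_1)}^2\le C\big(\QF[\phi]+\|\phi\|^2\big),\qquad\phi\in\dom\QF.
\end{equation}
If $\chi\,q\cdot u\in\dom\QF$, then \eqref{eq:hardy2} and \eqref{eq:growth} give $q\cdot u\in X(0,0)$, and therefore $q=0$. By \eqref{eq:n}, $n=2$. Consequently $\dom\dH^*/\dom\dH$ has dimension $4$. So the decomposition \eqref{eq:dec} is unique, and $\dom\dH=\mathcal N$.

Let $\Gamma(\psi,\psi')$ be the left side of \eqref{eq:green}. It is a non-degenerate form on $\dom\dH^*/\dom\dH$. For solutions $u,v$, \eqref{eq:comm} gives
\begin{equation}\label{eq:GW}
\Gamma(\chi u,\chi v)=-\int_\R(\chi^2)'\,W(u,v)\,dt=-W(u,v).
\end{equation}
By \eqref{eq:orth}, $W$ therefore pairs $\cS_\gamma$ with $\cS_{-\gamma}$ non-degenerately. For odd $\Sv$ it also vanishes between opposite parities. We can thus choose the $v_k$ so that $-W(u_k,v_l)=\delta_{kl}$, and \eqref{eq:green} follows.

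ii), iii) Apply Proposition \ref{prop:forms} to $w_k=\chi u_k$, for which $\ell_{w_k}(\phi)=\ip{\phi}{Hw_k}$. The matrix $\ip{w_k}{Hw_l}$ is Hermitian by \eqref{eq:green}. So the forms \eqref{eq:Q} are those in \eqref{eq:abstract}, with $\beta$ shifted by a fixed Hermitian operator on $V$.

A function $\psi=\phi+q\cdot w\in\dom\dH^*$ with $q\in V$ lies in the domain of the associated operator if and only if $Q^{(V,\beta)}(w',\psi)=\ip{w'}{H\psi}$ for all $w'=q'\cdot w$ with $q'\in V$. This condition reads
\[
\ip{Hw'}{\phi}+\ip{q'}{\beta q}=\ip{w'}{H\phi},
\]
that is, $\ip{q'}{\beta q}=\Gamma(w',\phi)=\ip{q'}{p}$. This proves iii). The coefficients $q,p$ do not depend on $\chi$, so neither does the operator, nor its form.

iv) The even elements of $\dom\dH^*$ have $q_{-1}=p_{-1}=0$. Hence $n_\even=1$, and the previous argument applies in $L^2_\even$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
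For $\phi\in C_c^\infty(\Omega)$, write $Dw_k=\Sv w_k+(-i\nabla+\Av_\alpha)w_k$ and integrate by parts in the second term. This shows that $\ell_{w_k}(\phi)$ is the bracket in \eqref{eq:Qexp}. Near the origin $H_{\alpha,0}w_k=-\lambda^2w_k$ and $|w_k|+|\xv||\nabla w_k|\le C|\xv|^{-\kappa_k}$. So the functions
\[
\Sv w_k,\qquad|\xv|\,\Sv\cdot(-i\nabla+\Av_\alpha)w_k,\qquad H_{\alpha,0}w_k
\]
are square integrable, with bounded support. By \eqref{eq:hardy2}, $w_k$ is admissible. Again by \eqref{eq:hardy2}, no non-trivial combination of $w_0$ and $w_{-1}$ lies in $\dom\QF$. Since $n=2$, and $n_\even=1$ for odd $\Sv$, Proposition \ref{prop:forms} concludes the proof.
\end{proof}

\subsection{Asymptotics at the origin}\label{sec:asyproof}

We keep the notation of \S\ref{sec:cyl}. Let $\hat f_k(t)=\frac1{2\pi}\int_\T e^{-ik\theta}f\,d\theta$ and $\mu_k=k+\alpha$. Fix a root $\gamma\in(-1,1)$ and $0\ne u\in\cS_\gamma$, and let $K=\{k:|\mu_k|=|\gamma|\}$. If $s$ is $\pi$-periodic and $u$ has a definite parity, then throughout we only consider indices $k$ of that parity. Define $c=(c_k)_{k\in K}$ and $\zeta_j$ by
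\[
c_k(t)=\frac{e^{-\gamma t}}{2\gamma}\Big(\widehat{(\nabla_tu)}_k+\gamma\hat u_k\Big),\qquad\zeta_j=\sum_{l\in\Z}e^{-2\delta|j-l|}\sigma_l,
\]
and let $U_j=e^{\gamma t}\sum_{k\in K}c_k(j)e^{ik\theta}$.

\begin{lemma}[Reduction to the leading modes]\label{lem:red}
Let $\sigma$ be small enough, depending on $\alpha$. Then $c$ is locally absolutely continuous and never vanishes. For $j\le t\le j+1$,
\begin{gather}
|c(t)-c(j)|\le C\sigma_j|c(j)|,\label{eq:slow}\\
N_j(u-U_j)+\|\cD u-\cD_0U_j\|_{L^2(Z_j)}\le C\zeta_je^{\gamma j}|c(j)|.\label{eq:close}
\end{gather}
Moreover $c'=Mc+\rho$, where
\begin{equation}\label{eq:ode}
M_{kl}=\frac{\mu_k+\mu_l}{2\gamma}\,\widehat{(s_\theta)}_{k-l}-i\,\widehat{(s_t)}_{k-l},\qquad\int_j^{j+1}|\rho|\,dt\le C\sigma_j\zeta_j|c(j)|.
\end{equation}
\end{lemma}

\begin{proof}
Set $\nu_j=e^{-\gamma j}N_j(u)$ and $E_j=\sum_le^{-4\delta|j-l|}\sigma_l\nu_l$. This sum is finite by \eqref{eq:growth}.

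\emph{Step 1: the modes in $K$.} Let $y_k^\pm=\widehat{(\nabla_tu)}_k\pm\gamma\hat u_k$. Taking Fourier coefficients in $\partial_tu=\nabla_tu-is_tu$ and in $\nabla_t\nabla_tu=D_\theta D_\theta u$, we find for $k\in K$
\begin{equation}\label{eq:y}
(y_k^\pm)'=\pm\gamma y_k^\pm+\widehat{(F^\pm)}_k,\qquad F^\pm=\mu_ks_\theta u+s_\theta D_\theta u-is_t\nabla_tu\mp i\gamma s_tu.
\end{equation}
We have $\|F^\pm\|_{L^1(Z_j)}\le C\sigma_jN_j(u)$. Since $c_k=e^{-\gamma t}y_k^+/2\gamma$, this gives
\begin{equation}\label{eq:c1}
|c(t)-c(j)|\le C\sigma_j\nu_j,\qquad j\le t\le j+1.
\end{equation}
By \eqref{eq:growth}, $e^{\gamma t}y_k^-$ tends to $0$ along a sequence with $\gamma t\to-\infty$. Integrating \eqref{eq:y} from that end, and using $2|\gamma|\ge4\delta$, we get $|y_k^-(t)|\le Ce^{\gamma j}E_j$ on $[j,j+1]$. Note that $\hat u_k=e^{\gamma t}c_k-y_k^-/2\gamma$.

\emph{Step 2: the other modes.} Let $f\in L^2(Z)$ be supported in $Z_j$ and contain only modes outside $K$. On these modes the multiplier \eqref{eq:mult} is invertible for all exponents in $[-\gamma-4\delta,-\gamma+4\delta]$. The corresponding solutions $\phi$ of $L_0\phi=f$ coincide, because no root of these modes lies in that interval. Using its two endpoints, we obtain
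\[
\|\phi\|_{H^2(Z_l)}\le Ce^{-\gamma(l-j)-4\delta|l-j|}\|f\|.
\]
This decay and \eqref{eq:growth} justify the identity $\ip{f}{u}=\ip{L_0\phi}{u}=-\ip{\phi}{Bu}$. Hence \eqref{eq:B} gives $|\ip{f}{u}|\le Ce^{\gamma j}E_j\|f\|$. Together with Step 1 and $E_{j\pm1}\le CE_j$, this shows that
\[
\|u-U_j\|_{L^2(Z_{j-1}\cup Z_j\cup Z_{j+1})}\le Ce^{\gamma j}E_j.
\]
Since $L_0U_j=0$, we have $L(u-U_j)=-\cD\cdot(sU_j)-s\cdot\cD_0U_j$. Now \eqref{eq:cacc} yields
\begin{equation}\label{eq:c2}
N_j(u-U_j)+\|\cD u-\cD_0U_j\|_{L^2(Z_j)}\le Ce^{\gamma j}\big(E_j+\zeta_j|c(j)|\big).
\end{equation}
In particular, $\nu_j\le C(|c(j)|+E_j)$.

\emph{Step 3: absorption.} Let $\nu_j^*=\sup_le^{-2\delta|l-j|}\nu_l$, which is finite by \eqref{eq:growth}. Then $\nu^*_l\le e^{2\delta|l-j|}\nu^*_j$ and $E_l\le\zeta_l\nu^*_l\le C\sigma\nu^*_l$. Summing \eqref{eq:c1} gives $|c(l)|\le|c(j)|+C\sigma e^{2\delta|l-j|}\nu_j^*$. Therefore
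\[
\nu_l\le C|c(j)|+C\sigma e^{2\delta|l-j|}\nu_j^*\qquad\text{for all }l,
\]
so that $\nu_j^*\le C|c(j)|+C\sigma\nu_j^*$. For small $\sigma$ we conclude that $\nu_j^*\le C|c(j)|$. Thus $c(j)\neq0$ and $E_j\le C\zeta_j|c(j)|$. Now \eqref{eq:c1} and \eqref{eq:c2} become \eqref{eq:slow} and \eqref{eq:close}, and \eqref{eq:slow} shows that $c$ never vanishes.

Finally, in $F^+$ replace $u$ by $U_j$ and $\cD u$ by $\cD_0U_j$. This turns $e^{-\gamma t}\widehat{(F^+)}_k/2\gamma$ into the $k$-th component of $M(t)c(j)$. By \eqref{eq:close}, the error in $L^1(j,j+1)$ is at most $C\sigma_j\zeta_j|c(j)|$. By \eqref{eq:slow}, replacing $c(j)$ with $c(t)$ costs at most $C\sigma_j^2|c(j)|$. This proves \eqref{eq:ode}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asy}]
Take $T$ so large that Lemma \ref{lem:red} applies. Since $\Sv\in L^2(B_1)$, the sequences $(\sigma_j)$ and $(\zeta_j)$ belong to $\ell^2$. So $\sum_j\sigma_j\zeta_j<\infty$ and $\zeta_j\to0$. By \eqref{eq:sob}, \eqref{eq:slow} and \eqref{eq:close},
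\begin{equation}\label{eq:lead}
u(t,\cdot)=e^{\gamma t}\Big(\sum_{k\in K}c_k(t)e^{ik\theta}+o(|c(t)|)\Big)\quad\text{in }L^2(\T),\qquad t\to+\infty.
\end{equation}

If $\alpha\ne1/2$, or if $\Sv$ is odd and $u$ has a definite parity, then $K=\{k\}$ is a single index. By \eqref{eq:slow} and \eqref{eq:ode}, $c'/c-M\in L^1(0,\infty)$. Hence $c(t)\exp(-\int_0^tM)$ has a non-zero limit. Going back to the variable $r$,
\[
\int_0^tM=\frac{\mu_k}{\gamma}\,h_\perp(r)+ih_\parallel(r)+\text{const},\qquad t>T.
\]
For $\gamma=\pm\kappa_k$ we have $\mu_k/\gamma=\pm(-1)^k$. So \eqref{eq:lead} gives \eqref{eq:asy} after a normalization.

If $\alpha=1/2$ and $\sum_jm(2^{-j})<\infty$, then $\sum_j\sigma_j<\infty$. In this case $h_\perp$ and $h_\parallel$ converge and, by \eqref{eq:slow}, $c(t)$ has a non-zero limit. The map sending $u$ to this limit is linear and injective, hence a bijection from $\cS_{\pm1/2}$ onto $\C^2$. So there are bases satisfying \eqref{eq:asy}.

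It remains to check that these bases have the normalization $-W(u_k,v_l)=\delta_{kl}$ used for Theorem \ref{thm:main}. If $\kappa_k\ne\kappa_l$, use \eqref{eq:orth}. Otherwise, average the Wronskian over $[j,j+1]$ and use \eqref{eq:close}. Denoting by $c$ and $\tilde c$ the coefficients of $u_k$ and $v_l$, viewed as vectors in $\C^2$, we get
\[
-W(u_k,v_l)=4\pi\kappa_k\ip{c(j)}{\tilde c(j)}+o\big(|c(j)||\tilde c(j)|\big).
\]
By \eqref{eq:asy}, the right side tends to $\delta_{kl}$.
\end{proof}

We can now justify Remark \ref{rem:half}. There $h_\perp$ and $h_\parallel$ are constant near $0$, and for large $t$ we have $s_\theta=0$ and $s_t=-2t^{-1}\cos\theta$. So $M=iJ/t$ with $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The matrix $e^{-iJ\log t}$ is unitary. Hence, by \eqref{eq:ode}, $e^{-iJ\log t}c(t)$ has a non-zero limit for every $0\ne u\in\cS_{1/2}$. Then $c(t)$ has no limit, and by \eqref{eq:lead} neither has $r^{1/2}u$. By \eqref{eq:dec}, any solution that is square integrable near $0$ differs from an element of $\cS_{1/2}$ by $o(r^{-1/2})$. So no solution behaves like $u_0$ in \eqref{eq:asy}.

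\subsection{Arbitrary singularities}

We use the cylinder notation for the full potential $\Av$, with no smallness assumption.

\begin{proof}[Proof of Theorem \ref{thm:any}]
i) Let $\psi_1,\dots,\psi_d\in\ker(\dH^*+1)$ be linearly independent. Following \cite{LW}, consider the Gram matrix
\[
E_{ab}(t)=\int_{|\xv|>e^{-t}}\big(\overline{D\psi_a}\cdot D\psi_b+\bar\psi_a\psi_b\big)\,d\xv.
\]
It is finite by Proposition \ref{prop:min}, locally absolutely continuous, and positive definite for large $t$. The same proposition allows test functions $\eta(t)\psi_a$ with $\eta$ Lipschitz, equal to $1$ near $-\infty$ and to $0$ near $+\infty$. Letting $\eta$ approach a step function, we find for a.e.\ $t$
\begin{equation}\label{eq:E}
E_{ab}(t)=\int_\T\bar\psi_a\,\nabla_t\psi_b\,d\theta.
\end{equation}
Testing instead with $\eta^2\psi_a$, where $\eta$ decreases linearly on $[t,t+1]$, gives
\[
E_{aa}(t)\le4\int_t^{t+1}\!\!\int_\T|\psi_a|^2\le4e^{2t+2}\|\psi_a\|^2_{L^2(B_{e^{-t}})}=o(e^{2t}).
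\]
By Hadamard's inequality,
\begin{equation}\label{eq:upper}
\det E(t)=o(e^{2dt}).
\end{equation}

For a.e.\ $t$ we have $A_\theta(t,\cdot)\in L^2(\T)$ and $\psi_a(t,\cdot)\in H^1(\T)$, and $D_\theta$ is self-adjoint on $H^1(\T)$. Let $\Phi$ be the mean of $A_\theta(t,\cdot)$. Multiplication by $\exp(i\int_0^\theta(A_\theta-\Phi))$ transforms $D_\theta$ into $-i\partial_\theta+\Phi$. So the eigenvalues $e_1\le e_2\le\cdots$ of $|D_\theta|$ are the numbers $|k+\Phi|$, $k\in\Z$.

Fix a large $t$ at which all of this holds and $E$ has its natural derivative. A constant change of basis does not affect $(\log\det E)'$. We may thus assume that $E(t)$ is the identity and that the traces $\psi_a(t,\cdot)$ are orthogonal in $L^2(\T)$. With norms in $L^2(\T)$, \eqref{eq:E} gives $\|\psi_a\|\|\nabla_t\psi_a\|\ge1$. The functions $f_a=\psi_a/\|\psi_a\|$ are orthonormal, and
\begin{equation}\label{eq:lower}
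(\log\det E)'=\operatorname{tr}E'\ge\sum_a\big(\|\nabla_t\psi_a\|^2+\|D_\theta\psi_a\|^2\big)\ge2\sum_a\|D_\theta f_a\|\ge2\sum_a\ip{f_a}{|D_\theta|f_a}\ge2\sum_{a=1}^de_a.
\end{equation}
The last step is the variational principle for sums of eigenvalues.

With $\xi=\operatorname{dist}(\Phi,\Z)$, the four lowest eigenvalues are $\xi,\,1-\xi,\,1+\xi,\,2-\xi$. Their sum is $4$, whatever the flux. For $d=4$, \eqref{eq:lower} therefore gives $\det E(t)\ge ce^{8t}$ with $c>0$, which contradicts \eqref{eq:upper}. Hence $n\le3$.

If $\Av$ is odd, the multiplier above is $\pi$-periodic. For functions of a given parity, $k$ then runs over $2\Z$ or $2\Z+1$. The two lowest eigenvalues are $\xi'$ and $2-\xi'$ for some $\xi'\in[0,1]$. Their sum is $2$, and the same contradiction excludes $d=2$.

ii) Let $b=\varepsilon\cos\theta+\varepsilon^2\sin2\theta$, so that $A_t=-b$ and $A_\theta=0$. The function $e^{\kappa t}f(\theta)$ solves $Lu=0$ if and only if
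\[
T_\kappa f:=(-\partial_\theta^2-\kappa^2+P)f=0,\qquad P=b^2+2i\kappa b.
\]
We look for three values of $\kappa$ with $0<\Re\kappa<1$ for which $T_\kappa$ has a kernel. Let $\kappa$ be close to $\kappa_*\in\{0,1\}$. Let $\Pi$ be the orthogonal projection onto $\ker(-\partial_\theta^2-\kappa_*^2)$, and let $\Pi'=1-\Pi$. For small $\varepsilon$, $\Pi'T_\kappa\Pi'$ is invertible on the range of $\Pi'$. So $T_\kappa$ has a kernel if and only if the matrix
\[
F=\Pi(\kappa_*^2-\kappa^2+P)\Pi-\Pi P\Pi'(\Pi'T_\kappa\Pi')^{-1}\Pi'P\Pi
\]
is singular. This matrix is holomorphic in $\kappa$. The expansions below are locally uniform in $z\in\C$.

For $\kappa_*=0$, put $\kappa=\varepsilon z$. Then $P=\varepsilon^2(\cos^2\theta+2iz\cos\theta)+O(\varepsilon^3)$, so $\varepsilon^{-2}F=\frac12-z^2+O(\varepsilon)$. By Hurwitz's theorem, $F$ vanishes at some $\kappa=\varepsilon/\sqrt2+o(\varepsilon)$.

For $\kappa_*=1$, put $\kappa=1+\varepsilon^2z$. Then $P=2i\varepsilon\cos\theta+\varepsilon^2(\cos^2\theta+2i\sin2\theta)+O(\varepsilon^3)$. Since $\Pi\cos\theta\,\Pi=0$,
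\[
\varepsilon^{-2}F=-2z+\Pi(\cos^2\theta+2i\sin2\theta)\Pi+4\,\Pi\cos\theta\,(-\partial_\theta^2-1)^{-1}\Pi'\cos\theta\,\Pi+O(\varepsilon).
\]
The operator $(-\partial_\theta^2-1)^{-1}$ maps $\cos^2\theta$ to $-\frac12+\frac16\cos2\theta$, and $\cos\theta\sin\theta$ to $\frac16\sin2\theta$. In the basis $(\cos\theta,\sin\theta)$ we thus obtain
\[
\varepsilon^{-2}F=-2z+\begin{pmatrix}3/4&i\\i&1/4\end{pmatrix}+\begin{pmatrix}-5/3&0\\0&1/3\end{pmatrix}+O(\varepsilon)
=-2z+\begin{pmatrix}-11/12&i\\i&7/12\end{pmatrix}+O(\varepsilon).
\]
The last matrix has eigenvalues $-\frac16\pm\frac{i\sqrt7}{4}$. By Hurwitz's theorem, $\det F$ vanishes at two points
\[
\kappa=1+\varepsilon^2\Big(-\frac1{12}\pm\frac{i\sqrt7}{8}\Big)+o(\varepsilon^2).
\]

For small $\varepsilon$ we have found three distinct exponents $\kappa^{(a)}$ with $0<\Re\kappa^{(a)}<1$, and corresponding smooth functions $f_a\ne0$. Let $\chi\in C_c^\infty(\R^2)$ equal $1$ near $0$. Since $\Re\kappa^{(a)}<1$, the functions $\chi\,r^{-\kappa^{(a)}}f_a$ belong to $\dom\dH^*$. If a combination of them with coefficients $z_a$ lies in $\dom\HF$, then its covariant $t$-derivative is square integrable for large $t$. This derivative is
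\[
\sum_az_a\,e^{\kappa^{(a)}t}\,(\kappa^{(a)}-ib)f_a.
\]
The exponents are distinct with positive real parts, and $(\kappa^{(a)}-ib)f_a\ne0$. So all $z_a$ vanish. By \eqref{eq:n} we get $n\ge3$, and by i), $n=3$.
\end{proof}

\end{document}
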